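# Asymmetry Identifies Peer Effects without Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friends may behave alike because they influence one another, because they share unobserved circumstances, or because similar people become friends. We show that influence can be separated from the other two explanations, with no exogenous variation, when individuals react differently to peers just above and just below them. We study a conformity game in which each pair has its own unknown social cost function and productivities have an unknown smooth joint density. For generic densities, the distribution of outcomes alone identifies the network and every cost function, under an explicit condition on the asymmetric links. This condition is also necessary when costs are piecewise quadratic. In the model of Houndetoungan and Lambotte (2026), both peer effects are identified exactly when they differ and the network is not of one of two degenerate types. We construct an estimator and determine the minimax rate.

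## 1 Introduction

The main obstacle to measuring peer effects is that influence is not the only reason why peers resemble each other. They also face common shocks, and they choose one another. Without restrictions on these unobservables, linear peer effects are not identified (Manski, 1993; Shalizi and Thomas, 2011). Empirical work therefore relies on exogenous covariates, random assignment, or a model of link formation.

Houndetoungan and Lambotte (2026), henceforth HL, propose a model in which the pressure to conform depends on whether a peer performs below or above the individual. They find large asymmetries with important consequences for targeting. Their identification result assumes an exogenous network and exogenous covariates. It also needs a rank condition on unobserved conditional expectations, for which they give no primitive conditions.

In this paper, we show that asymmetry can replace all of these assumptions. An asymmetric preference puts a kink in the equilibrium conditions of two friends at the point where their outcomes tie. This kink acts like a shock to the two friends that is excluded from everyone else's equation. It travels through the network and leaves jumps and kinks in the density of outcomes. Smoothly distributed unobservables cannot produce these features, however they are correlated.

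Our main result, Theorem 1, is nonparametric. Each individual may respond to each other individual through a different unknown function, and the researcher observes only outcomes. The theorem identifies all of these functions, and hence the network, when each potential friend has an asymmetric comparison of her own to serve as an instrument. We make this requirement precise as a spanning condition and show that it is necessary when the functions are piecewise linear.

Theorem 2 gives a complete answer for the HL model. If the two peer effects differ, both are identified on every network except disjoint mutual pairs and networks in which no one's friend has friends. This includes complete groups of three or more, the setting of the reflection problem, with arbitrary smooth correlated effects. If the two effects are equal, their common value is not identified on any network.

Theorem 3 concerns estimation from $M$ networks when the unobservables have a density with $s$ derivatives. The minimax rate is $M^{-s/(2s+1)}$ or $M^{-(s-1)/(2s+1)}$, according to a rank condition that can be computed from the network and the parameters. Neither exponent depends on network size.

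This paper contributes to the literature on identifying social interactions. Bramoullé et al. (2009) and Blume et al. (2015) use exogenous covariates, as do the nonlinear models of Boucher et al. (2024) and Herstad et al. (2026). De Paula et al. (2025) recover an unknown network in a linear model, also from exogenous covariates. Graham (2008) restricts variances, while Johnsson and Moon (2021) and Jochmans (2023) restrict link formation. Brock and Durlauf (2007) show that nonlinearity can remove the reflection problem, under restrictions on group unobservables. To our knowledge, no earlier result identifies peer effects when the joint law of the unobservables is restricted only by smoothness and nondegeneracy.

Our method draws on several earlier ideas. Contrasting a kink with smooth unobservables is the principle of regression kink designs (Dong, 2010; Card et al., 2015). There the kink lies in a treatment rule, while ours lies in unknown preferences in a simultaneous system. The closest mathematical result is that of Kivva et al. (2022), who identify piecewise affine transformations of Gaussian and related analytic mixtures up to an affine map. Proposition 2 is an analogue for our game that needs only one derivative of the density and allows nonlinear pieces. Manring and Huang (2026) exploit the opposite contrast, between kinked independent sources and analytic mixing. Our use of variation in the score follows Matzkin (2008), Berry and Haile (2018), and Hyvärinen et al. (2019). Duffy and Mavroeidis (2026) identify kinked simultaneous systems using lagged variables that are independent of the shocks.

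Section 2 presents the game. Section 3 states the identification and estimation results. Section 4 concludes, and the Appendix contains the proofs.

## 2 Microfoundations

### 2.1 Asymmetric Preferences

There are $n\ge2$ individuals in a game of complete information. Individual $i$ has productivity $\alpha_i$, chooses $y_i\in\mathbb R$, and receives

$$U_i(y)=\alpha_iy_i-\frac{y_i^2}{2}-\sum_{j\ne i}\int_0^{y_i-y_j}\phi_{ij}(t)\,dt .$$

The function $\phi_{ij}$ is the marginal cost to $i$ of deviating from $j$. We call $j$ a *friend* of $i$ if $\phi_{ij}\not\equiv0$. The collection $\phi$ thus describes both the network and preferences.

**Assumption 1.** Each $\phi_{ij}$ is continuous, vanishes at $0$, is $C^2$ on $(-\infty,0]$ and on $[0,\infty)$, and has a bounded derivative. For every $i$,
$$\sum_{j\neq i}\sup_t\,\max\{-\phi_{ij}'(t),0\}<\tfrac12 .$$

The last condition limits only anti-conformity. We measure the asymmetry within a pair by

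$$\delta_{ij}=\phi_{ij}'(0+)-\phi_{ij}'(0-),\qquad u_{ij}=u_{ji}=\delta_{ij}e_i+\delta_{ji}e_j,$$

where $e_i$ is the $i$-th unit vector of $\mathbb R^n$.

We say that $\phi$ is *piecewise linear* if $\phi_{ij}(t)=w_{ij}t+\delta_{ij}|t|/2$ for all $i\neq j$. The HL model is the special case

$$w_{ij}=\beta g_{ij},\qquad \delta_{ij}=\delta g_{ij},\qquad \beta=\frac{\beta^l+\beta^h}{2},\qquad \delta=\beta^l-\beta^h .$$

Here $\beta^l$ and $\beta^h$ measure conformity to lower and higher peers. The matrix $G=[g_{ij}]$ is nonnegative with zero diagonal, and each of its rows sums to one or zero. Assumption 1 then reduces to the HL condition $\beta^l,\beta^h>-1/2$.

### 2.2 Equilibrium

The first-order conditions are $T(y)=\alpha$, where

$$T_i(y)=y_i+\sum_{j\ne i}\phi_{ij}(y_i-y_j).\tag{1}$$

Note that $T(y+t\mathbf 1)=T(y)+t\mathbf 1$.

A *chamber* is the open set of profiles with a given strict ranking. A *facet* of the pair $\{i,j\}$ is the set of profiles with a given ranking in which $y_i=y_j$ is the only tie. A facet separates two chambers. We use the superscript $+$ for limits from the chamber where $y_i>y_j$, and $-$ for limits from the other. On each closed chamber $T$ is $C^2$, and we write $DT$ for its Jacobian matrix.

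**Proposition 1.** *Under Assumption 1, $T$ is a bi-Lipschitz bijection of $\mathbb R^n$, and $T^{-1}(\alpha)$ is the unique Nash equilibrium. On each closed chamber, $DT$ and all its principal submatrices have positive determinants.*

This extends the uniqueness result of HL by a standard contraction argument, given in Appendix A.1.

## 3 Econometric Framework

### 3.1 Econometric Model

Let $x\in\mathcal X$ be any observed variable on which $\phi$ does not depend. It need not be exogenous, and $\mathcal X$ may be a single point. The researcher knows the law of $y$ given each $x$. Let $f_x$ be the density of $\alpha$ given $x$.

**Assumption 2.** Each $f_x$ is positive and continuously differentiable on $\mathbb R^n$.

This assumption permits arbitrary own effects, contextual effects, and common shocks. For example, it holds if $\alpha=\eta+Z$, where $\eta$ is any random vector and $Z$ is nondegenerate Gaussian noise independent of $\eta$, $x$, and the network.

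When the network is observed and random, we condition on it. By Bayes' rule, Assumption 2 is preserved whenever the probability of the observed network is a positive $C^1$ function of $\alpha$. Friends may therefore be selected on productivity itself.

A *structure* is a pair $(\phi,f)$ satisfying Assumptions 1 and 2. Two structures are *equivalent* if they give the same law of $y$ for every $x$. A feature is *identified* if it is shared by all structures equivalent to the true one. On each chamber, the density of outcomes is

$$p_x(y)=f_x(T(y))\det DT(y).\tag{2}$$

If every $\phi_{ij}$ is $C^2$ on $\mathbb R$, then $p_x$ itself satisfies Assumption 2. The data are then also explained by $\phi=0$ and $f_x=p_x$, that is, by no interaction at all. Some lack of smoothness in preferences is thus indispensable.

We also need the density to vary enough for a kink to be visible.

**Assumption 3.** One of the following holds.

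- **(L)** The function $\phi$ is known to be piecewise linear, and some $f_x$ is constant on no line segment.
- **(N)** For $y$ in a dense subset of every facet of every pair $\{i,j\}$, and every $b\ne0$ with $b_i=b_j$, the function $(t,x)\mapsto b'\nabla\log p_x^-(y+t\mathbf 1)$ is not constant.

The conditions on the density are imposed on the true structure only. Rival structures must be piecewise linear under (L) and are not further restricted under (N).

The density condition in (L) holds in the example $\alpha=\eta+Z$, because that density is positive, analytic, and vanishes at infinity. Condition (N) concerns only the observed distribution. Lemma A.1 shows that it holds for generic densities, even without covariates. It fails for Gaussian productivities without covariates when $n\geq3$, a case that (L) covers for piecewise linear preferences.

### 3.2 Identification

Fix a facet of $\{i,j\}$, and define

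$$\nu=e_i-e_j,\qquad a(y)=DT^-(y)^{-1}u_{ij}.$$

The vector $a(y)$ is the equilibrium response to a productivity shock in direction $u_{ij}$, which hits only $i$ and $j$. We show in Appendix A.2 that, on the facet,

$$p_x^+=(1+\nu'a)\,p_x^-,\tag{3}$$

$$\tfrac12\nu'\big(\nabla\log p_x^+-\nabla\log p_x^-\big)=a'\nabla\log p_x^-+c.\tag{4}$$

Neither $a(y)$ nor the scalar $c(y)$ depends on $x$ or changes when $y$ moves along $\mathbf 1$. Thus the jump in the density reveals one component of $a$, and the kink reveals the others through a linear regression. The data disclose the result of an experiment on each asymmetric pair, although no experiment was run.

**Proposition 2.** *Suppose Assumptions 1–3 hold, and let $(\tilde\phi,\tilde f)$ be equivalent to the true structure. Then $A(y)=D\tilde T(y)DT(y)^{-1}$ extends to a continuous invertible matrix function on $\mathbb R^n$, with*

$$A(y)\mathbf 1=\mathbf 1,\qquad A(y)u_{ij}=\tilde u_{ij}\quad\text{whenever }y_i=y_j.\tag{5}$$

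*Under (L), $A$ is constant and $\tilde T=AT$. Conversely, if $\tilde\phi$ satisfies Assumption 1 and $\tilde T=AT$ for a constant matrix $A$, then $\tilde\phi$ is part of an equivalent structure.*

The proof is in Appendix A.2. To identify the preferences of individual $k$, we use the pairs that do not contain her. Say that $l\ne k$ is *anchored away from $k$* if

$$e_l\in\operatorname{span}\{u_{ij}:k\notin\{i,j\}\}.$$

In words, the kinks of other people can be combined into a shock to $l$ alone. Let $N_k$ be a set that is known to contain all of $k$'s friends. If the network is unobserved, $N_k$ consists of everyone except $k$.

**Theorem 1.** *Suppose Assumptions 1–3 hold.*

*(i) The set of pairs with $u_{ij}\ne0$ is identified.*

*(ii) If every member of $N_k$ is anchored away from $k$, then every function $\phi_{kj}$, $j\ne k$, is identified on all of $\mathbb R$.*

*(iii) Suppose that the network is unobserved and that the true $\phi$ is piecewise linear. If someone is not anchored away from $k$, then $(\phi_{kj})_{j\ne k}$ is not identified, even among piecewise linear structures.*

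The proof is in Appendix A.3. It may seem surprising that information at ties determines $\phi_{kj}$ far from zero. The reason is that all other individuals can be tied while $k$ is at any distance from them. At such a profile, all the instruments for $k$'s equation are available at once. Individual $k$ herself need not have asymmetric preferences.

Anchoring is easy to read from the graph. Suppose that $\delta_{ij}=\delta g_{ij}$ with $\delta\ne0$, and that each individual weights her friends equally. Delete $k$ and consider the component of $l$ in the graph of mutual links. Then $l$ is anchored exactly when this component contains an odd cycle, or contains someone who names a friend other than $k$ without being named back. In particular, the whole structure is identified for any undirected network that remains connected and non-bipartite after the removal of any one individual.

Once $\phi$ is identified, so is each realized productivity vector $\alpha=T(y)$. An intervention that adds $v$ to productivities then has the known result $T^{-1}(T(y)+v)$. The effects of all targeting policies of the kind studied by HL are therefore identified. Appendix A.3 also shows that quadratic private costs can be replaced by unknown ones when covariates supply the variation in (N).

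### 3.3 The Two-Parameter Model

When $G$ is observed and preferences have the HL form, much less is required of the network.

**Theorem 2.** *Consider the HL model with a known $G\ne0$, under Assumptions 1, 2, and 3(L). If $\beta^l=\beta^h$, this equality is identified, but the common value is unrestricted by the data. If $\beta^l\ne\beta^h$, there are three cases.*

*(i) If all links form disjoint mutual pairs, exactly $\beta^l-\beta^h$ is identified.*

*(ii) If no one who is named as a friend has friends, exactly $(1+\beta^l)/(1+\beta^h)$ is identified.*

*(iii) On every other network, both $\beta^l$ and $\beta^h$ are identified.*

The proof is in Appendix A.4. A single path $k\to i\to j$ through three distinct individuals is enough for case (iii). Unlike in Bramoullé et al. (2009), $j$ may also be a friend of $k$, and no covariate is needed. In a complete group, for example, all chambers have the same Jacobian determinant by symmetry. The density of outcomes has no jumps, and identification comes entirely from the kinks in (4).

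### 3.4 Estimation

Consider a piecewise linear model in which $(w_{ij},\delta_{ij})$ is an affine function of $\theta\in\Theta$. The set $\Theta\subset\mathbb R^q$ is open, and Assumption 1 holds throughout it. This covers both the HL model and the model with an unknown network and unrestricted weights.

We observe $M$ independent draws of $y$ from one structure and use no covariates. Under the sampling scheme of HL, network size is bounded, so there are finitely many possible graphs. The results then apply to the subsample with any identifying graph of positive probability.

Let $\theta_0$ be identified, meaning that no other $\theta\in\Theta$ satisfies $T_\theta=AT_{\theta_0}$ for a constant $A$. Fix an integer $s\ge2$, and let $\|\cdot\|_{C^s}$ be the largest supremum norm of the derivatives of order at most $s$. Let $f_0$ be a positive $C^s$ density of finite norm that is constant on no line segment. Define

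$$\mathcal U_\rho=\{(\theta,f):|\theta-\theta_0|\le\rho,\ f\text{ a positive }C^s\text{ density},\ \|f-f_0\|_{C^s}\le\rho\}.$$

Finally, let $J(\theta)$ stack the ratios $J_F=\det DT^+/\det DT^-$ over all facets $F$, and set

$$r_M=\begin{cases}M^{-s/(2s+1)}&\text{if the derivative }DJ(\theta_0)\text{ has rank }q,\\[2pt] M^{-(s-1)/(2s+1)}&\text{otherwise.}\end{cases}$$

**Theorem 3.** *For all sufficiently small $\rho>0$, the following hold.*

*(i) There is an estimator $\hat\theta$ such that*
$$\lim_{K\to\infty}\limsup_{M\to\infty}\ \sup_{\mathcal U_\rho}\Pr\big(|\hat\theta-\theta|>Kr_M\big)=0 .$$

*(ii) If $f_0(\alpha)\propto(1+|\alpha|^2)^{-(n+1)/2}$, there is $c>0$ such that, for all large $M$, every estimator satisfies*
$$\sup_{\mathcal U_\rho}\Pr\big(|\hat\theta-\theta|\ge c\,r_M\big)\ge\tfrac14 .$$

The proof is in Appendix A.6. The basic estimator has a closed form. It estimates one-sided averages of the density and its gradient, solves (3) and (4) for each $a$ by least squares, and then solves a linear system for $\theta$. When $DJ(\theta_0)$ has full rank, a further step fits the jumps alone and attains the faster rate.

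Both cases occur in the HL model. Complete groups have $J\equiv1$ and the slower rate. Now take a directed triangle and a fourth individual who names one of its members. The jumps include $(1+\beta^l)/(1+\beta^h)$ and $D(\beta^l,\beta^h)/D(\beta^h,\beta^l)$, where $D(b,b')=(1+b)^2(1+b')-b^2b'$. These two ratios have independent gradients at $(0,1)$, and hence outside an algebraic curve. The faster rate is therefore generic for this network.

## 4 Conclusion

Asymmetric social comparison is a source of identification. Under the conditions above, it separates influence from smooth correlated effects and smooth selection of friends, and it reveals the network and the shape of preferences from outcomes alone.

The approach has limits. It requires continuous outcomes observed without unknown measurement error, so it does not apply directly to the discrete survey outcomes studied by HL. The rates are slower than $\sqrt M$, and their constants depend on the size of the network. We have not established rates for the nonparametric model or for a single large network.

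## A Proofs

### A.1 Proof of Proposition 1

The derivative of $U_i$ in $y_i$ is $\alpha_i-T_i(y)$, which is strictly decreasing in $y_i$. Equilibria are therefore the solutions of $T(y)=\alpha$.

For any $y$ and $\bar y$, we can write $T(y)-T(\bar y)=W(y-\bar y)$, with $W_{ij}=-s_{ij}$ for $j\neq i$ and $W_{ii}=1+\sum_{j\neq i}s_{ij}$. Here $s_{ij}$ is a difference quotient of $\phi_{ij}$, taken to be zero if the two arguments coincide. By Assumption 1, these entries are uniformly bounded, and for a fixed $\kappa>0$,

$$W_{ii}-\sum_{j\ne i}|W_{ij}|=1-2\sum_{j\ne i}\max\{-s_{ij},0\}\ge\kappa .$$

Hence $\|I-\varepsilon W\|_\infty\le1-\varepsilon\kappa$ for a small fixed $\varepsilon>0$. The map $y\mapsto y-\varepsilon(T(y)-\alpha)$ is thus a contraction, and $T$ is a bijection. The same bound gives $\|T(y)-T(\bar y)\|_\infty\ge\kappa\|y-\bar y\|_\infty$.

The displayed inequality also holds for $DT$. A strictly diagonally dominant matrix with positive diagonal has positive principal minors. ∎

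### A.2 Proof of Proposition 2

**Step 1: Equations (3) and (4).** Across a facet of $\{i,j\}$, only the slopes of $\phi_{ij}$ and $\phi_{ji}$ change. Row $i$ of $DT$ jumps by $\delta_{ij}\nu'$, and row $j$ jumps by $\delta_{ji}\nu'$. Therefore

$$DT^+=DT^-+u_{ij}\nu'=DT^-(I+a\nu').\tag{A.1}$$

Let $\Delta^\pm=\det DT^\pm$. Then $\Delta^+=(1+\nu'a)\Delta^-$, and (2) gives (3).

Let $\sigma=(\nabla\log f_x)(T(y))$, which is the same on both sides by Assumption 2. Differentiating (2) gives $\nabla\log p_x^\pm=(DT^\pm)'\sigma+\nabla\log\Delta^\pm$. By (A.1),

$$\nabla\log p_x^+-\nabla\log p_x^-=\nu\,a'\big(\nabla\log p_x^--\nabla\log\Delta^-\big)+\nabla\log\Delta^+-\nabla\log\Delta^- .$$

Since $\nu'\nu=2$, this gives (4) with

$$c=-a'\nabla\log\Delta^-+\tfrac12\nu'\big(\nabla\log\Delta^+-\nabla\log\Delta^-\big).$$

Both $a$ and $c$ depend only on $\phi$ and on differences between outcomes. If $\phi$ is piecewise linear, then $a$ is constant on the facet and $c=0$.

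**Step 2: $a=\tilde a$ on every facet.** The densities of the two structures are continuous on each chamber. They therefore agree there, together with their one-sided limits and gradients. Let $b=a-\tilde a$. Subtracting the two versions of (3) and (4) gives

$$\nu'b(y)=0,\qquad b(y)'\nabla\log p_x^-(y+t\mathbf 1)=\tilde c(y)-c(y)\quad\text{for all }t,x .$$

Under (N), $b=0$ on a dense subset of the facet, and so on the whole facet by continuity.

Under (L), $b$ is a constant vector tangent to the facet, and the right side is zero. Hence $p_x^-$ is constant on small segments of the facet parallel to $b$. If $b\neq0$, (2) shows that every $f_x$ is constant on the images of these segments under $T$, which are nondegenerate segments. This contradicts (L).

**Step 3: Continuity of $A$.** On each closed chamber, $A$ is continuous and invertible. By (A.1) and Step 2, on every facet,

$$A^+=D\tilde T^-(I+a\nu')(I+a\nu')^{-1}(DT^-)^{-1}=A^- .$$

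This equality extends to the closure of the facet.

Now take any $y$. The chambers whose closures contain $y$ correspond to the ways of breaking its ties. Any two are connected by successive swaps of adjacent tied individuals, and each swap crosses a facet whose closure contains $y$. All these chambers therefore give the same $A(y)$, so $A$ is continuous on $\mathbb R^n$.

On a facet, $Au_{ij}=D\tilde T^-a=D\tilde T^-\tilde a=\tilde u_{ij}$. The facets of $\{i,j\}$ are dense in $\{y_i=y_j\}$, which proves the second part of (5). The first follows from $DT\mathbf 1=D\tilde T\mathbf 1=\mathbf 1$.

In the piecewise linear case, $T$ and $\tilde T$ are linear on each chamber. Hence $A$ is constant and $\tilde T=AT$.

**Step 4: The converse.** If $\tilde T=AT$, then $A$ is invertible by Proposition 1. Let $\tilde f_x$ be the density of $A\alpha$ given $x$. It satisfies Assumption 2, and $\tilde T^{-1}(A\alpha)=T^{-1}(\alpha)$. ∎

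### A.3 Proof of Theorem 1

**Part (i).** This follows from (5) and the invertibility of $A$.

**Part (ii).** Take an equivalent structure. Fix $t\ne0$, let $y=te_k$, and let $z'$ be row $k$ of $A(y)$. Every pair $\{i,j\}$ not containing $k$ is tied at $y$, so (5) gives

$$z'u_{ij}=(\tilde u_{ij})_k=0 .$$

By anchoring, $z_l=0$ for all $l\in N_k$.

Fix a chamber whose closure contains $y$. Row $k$ of $D\tilde T(y)$ equals $z'DT(y)$. Let $B$ be the set of individuals outside $N_k\cup\{k\}$. In the columns indexed by $B$, row $k$ vanishes in both $D\tilde T$ and $DT$. Hence $z_B'(DT)_{BB}=0$, and $z_B=0$ by Proposition 1. Since $z'\mathbf 1=1$, we obtain $z=e_k$.

The $k$-th rows of $D\tilde T(y)$ and $DT(y)$ thus coincide. Their $j$-th entries are $-\tilde\phi_{kj}'(t)$ and $-\phi_{kj}'(t)$. As $t\neq0$ is arbitrary and both functions vanish at zero, $\tilde\phi_{kj}=\phi_{kj}$.

**Part (iii).** Write

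$$T(y)=Wy+\tfrac12\sum_{i<j}u_{ij}|y_i-y_j|,\qquad W\mathbf 1=\mathbf 1.\tag{A.2}$$

If someone is not anchored, there is $z\ne0$ with $z_k=0$ and $z'u_{ij}=0$ for all pairs not containing $k$. Let $\zeta=z-(z'\mathbf 1)e_k\neq0$ and $\tilde T=(I+\varepsilon e_k\zeta')T$. Only the $k$-th component changes, by $\varepsilon\zeta'T(y)$.

The linear part of $\zeta'T$ vanishes at $\mathbf 1$, so it is a combination of the differences $y_k-y_j$. Its absolute-value terms involve only pairs containing $k$. Hence $\tilde T$ has the form (1) with a piecewise linear $\tilde\phi$, and Assumption 1 holds for small $\varepsilon$.

By Proposition 2, $\tilde\phi$ is part of an equivalent structure. Finally, $\tilde T_k\ne T_k$ for $\varepsilon\neq0$ because $T$ is onto. ∎

**The graph criterion.** Individual $l$ is anchored exactly when $z_l=0$ for every $z$ orthogonal to the vectors $u_{ij}$ with $k\notin\{i,j\}$. Let $n_i$ be the number of friends of $i$. A one-way link $i\to j$ imposes $z_i=0$, and a mutual link imposes $z_i/n_i=-z_j/n_j$. A component of mutual links admits a nonzero solution exactly when it is bipartite and no member has a one-way constraint. That solution is nonzero at every member.

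**Unknown private costs.** Replace the first term of (1) by an unknown $C^2$ function $m_i(y_i)$. Assume that $m_i'$ is bounded and that $\inf m_i'>2\sum_j\sup_t\max\{-\phi_{ij}'(t),0\}$. Suppose that (N) holds with $t$ fixed at zero, that the condition of part (ii) holds, and that $k$ has a friend. We claim that $(m_k',(\phi_{kj})_j)$ is identified up to a common positive factor, which is the scale of utility.

Proposition 1 and Steps 1–3 of Appendix A.2 go through with $t=0$, apart from $A\mathbf 1=\mathbf 1$. At $y=r\mathbf 1+te_k$, the proof of part (ii) shows that row $k$ of $A(y)$ equals $\lambda(r,t)e_k'$ for some scalar $\lambda(r,t)$. Comparing off-diagonal entries and row sums gives

$$\tilde\phi_{kj}'(t)=\lambda(r,t)\phi_{kj}'(t),\qquad \tilde m_k'(r+t)=\lambda(r,t)m_k'(r+t).$$

Choose $j$ and $t_0\neq0$ with $\phi_{kj}'(t_0)\ne0$. The first equation makes $\lambda(r,t_0)$ a constant $\lambda_0$. The second then gives $\tilde m_k'=\lambda_0m_k'$ everywhere, so $\lambda\equiv\lambda_0>0$.

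### A.4 Proof of Theorem 2

Let $L=\operatorname{diag}(G\mathbf 1)-G$ and $v_{ij}=g_{ij}e_i+g_{ji}e_j$. Then (A.2) holds with $u_{ij}=\delta v_{ij}$ and the invertible matrix $W=I+\beta L$.

By Proposition 2, $(\tilde\beta,\tilde\delta)$ is equivalent to $(\beta,\delta)$ exactly when $\tilde T=AT$ for some $A$. The functions $y_i$ and $|y_i-y_j|$, $i<j$, are linearly independent. The condition therefore means that $A=\tilde WW^{-1}$ and $\delta Av_{ij}=\tilde\delta v_{ij}$ for all pairs. Since $W$ and $\tilde W$ commute, this becomes $\delta\tilde Wv_{ij}=\tilde\delta Wv_{ij}$, or

$$(\delta-\tilde\delta)v_{ij}+(\delta\tilde\beta-\tilde\delta\beta)Lv_{ij}=0\quad\text{for all pairs.}\tag{A.3}$$

If $\delta=0$, this holds exactly when $\tilde\delta=0$, whatever the value of $\tilde\beta$.

Now let $\delta\ne0$. If $\delta\tilde\beta=\tilde\delta\beta$, then (A.3) gives $\tilde\delta=\delta$ and hence $\tilde\beta=\beta$. Any other solution requires all nonzero $v_{ij}$ to be eigenvectors of $L$ with a common eigenvalue.

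Suppose that there is a path $k\to i\to j$ through three distinct individuals. Then $(v_{ij})_k=0$, while

$$(Lv_{ij})_k=-g_{ki}g_{ij}-g_{kj}g_{ji}<0 .$$

So $v_{ij}$ is not an eigenvector, and both parameters are identified.

Suppose instead that there is no such path. A mutual link is then an isolated pair, with $v_{ij}=e_i+e_j$ and $Lv_{ij}=0$. For a one-way link $i\to j$, no one names $i$ and $j$ has no friends, so $v_{ij}=g_{ij}e_i$ and $Lv_{ij}=v_{ij}$. There are three possibilities.

- If both types of link occur, there is no common eigenvalue, and both parameters are identified.
- If all links are mutual, (A.3) reads $\tilde\delta=\delta$. This is case (i).
- If all links are one-way, (A.3) reads $\tilde\delta/(1+\tilde\beta)=\delta/(1+\beta)$, which is equivalent to equality of the ratios $(1+\beta^l)/(1+\beta^h)$. This is case (ii). ∎

### A.5 Sufficient Conditions for Assumption 3(N)

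**Lemma A.1.** *Under Assumptions 1 and 2, condition (N) holds in each of the following cases.*

*(i) For some $x$, $f_x\propto fe^g$, where $f$ is any positive $C^1$ density and $g$ belongs to a dense $G_\delta$ subset, depending on $f$ and $\phi$, of the Banach space of bounded $C^1$ functions with bounded gradient.*

*(ii) For some $x$, the $\alpha_i$ are independent Cauchy variables with distinct scales.*

*(iii) $f_x(\alpha)=f(\alpha-\mu(x))$, and $\mu$ maps $\mathcal X$ onto $\mathbb R^n$.*

*Proof.* Up to a term that is constant in $(t,x)$, the function in (N) equals

$$(DT^-(y)b)'\,\nabla\log f_x(T(y)+t\mathbf 1).$$

It suffices to show that these scores do not lie in a common affine hyperplane.

For (i), fix $y$. The set of $g$ for which the scores at $t=0,\dots,n$ are affinely independent is open. It is dense because the gradients of $g$ at these $n+1$ points can be perturbed separately. Intersect over a countable dense set of $y$ in each facet, and apply Baire's theorem.

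For (ii), the $n$ components of the score are rational functions of $t$ with disjoint nonempty sets of poles. No nontrivial combination of them is constant.

For (iii), suppose that $v'\nabla\log f$ were constant on $\mathbb R^n$ for some $v\ne0$. Then $f$ would be exponential or constant on every line parallel to $v$, contradicting integrability. ∎

### A.6 Proof of Theorem 3

Let $h=M^{-1/(2s+1)}$. Constants denoted by $C$ do not depend on $M$.

#### Part (i)

**Step 1: A formula for $a$.** Fix a facet $F$. Write $y=z+d\nu/2$, where $z$ lies in the tie hyperplane and $d=y_i-y_j$. Normalize the measure on the hyperplane so that Lebesgue measure is the product of $dz$ and the measure in $d$.

Choose a smooth $\chi\ge0$, not identically zero, with compact support in $F$. For $|\xi|\le1$, define

$$P^\pm=\int\chi\,p^\pm\,dz,\qquad Q^\pm(\xi)=\int\chi(z)e^{\xi'z}\,\nabla p^\pm(z)\,dz .$$

Equations (3) and (4), with $c=0$, give

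$$J_F=P^+/P^-,\qquad \nu'a=J_F-1,\qquad a'Q^-=\tfrac12\nu'(Q^+/J_F-Q^-).$$

With $\Gamma=\nu\nu'+\int_{|\xi|\le1}Q^-(Q^-)'\,d\xi$, it follows that

$$\Gamma a=\nu(J_F-1)+\tfrac12\int_{|\xi|\le1}Q^-\,\nu'(Q^+/J_F-Q^-)\,d\xi .\tag{A.4}$$

The matrix $\Gamma$ is positive definite at $(\theta_0,f_0)$. Indeed, $b'\Gamma b=0$ implies that $b$ is tangent to $F$ and that the Laplace transform of $\chi\,b'\nabla p^-$ vanishes near zero. Then $b'\nabla p^-=0$ wherever $\chi>0$, which forces $b=0$ because $f_0$ is constant on no segment. By continuity, $P^-$ and the smallest eigenvalue of $\Gamma$ are bounded away from zero on $\mathcal U_\rho$ for small $\rho$.

**Step 2: Estimating $P^\pm$ and $Q^\pm$.** Let $\omega$ be a smooth function on the hyperplane that vanishes outside the support of $\chi$. For small $d\ge0$, set

$$\psi(d)=\int\omega(z)\,p(z\pm d\nu/2)\,dz,$$

using the one-sided limit at $d=0$. All points involved lie in one closed chamber. Hence $\psi$ has $s$ derivatives, bounded uniformly over $\mathcal U_\rho$.

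For $r=0,1$, let $K_r$ be a polynomial on $(0,1)$, extended by zero, such that $\int K_r(v)v^l\,dv=\mathbb 1\{l=r\}$ for $0\le l<s$. Estimate $\psi^{(r)}(0)$ by

$$\frac1{Mh^{1+r}}\sum_{m=1}^M\omega(z_m)K_r(\pm d_m/h).$$

By Taylor's theorem, the bias is $O(h^{s-r})$. The variance is $O(M^{-1}h^{-1-2r})=O(h^{2(s-r)})$.

We have $\psi(0)=\int\omega p^\pm$ and $\psi'(0)=\pm\frac12\int\omega\,\nu'\nabla p^\pm$. For a tangent vector $b$, integration by parts gives $\int\omega\,b'\nabla p^\pm=-\int(b'\nabla\omega)p^\pm$. We thus estimate $P^\pm$ with root mean squared error $O(h^s)$, and $Q^\pm(\xi)$ with root mean squared error $O(h^{s-1})$, uniformly in $\xi$. Substituting into (A.4) gives, uniformly over $\mathcal U_\rho$ and the finitely many facets,

$$\hat J_F-J_F=O_p(h^s),\qquad \hat a_F-a_F=O_p(h^{s-1}).$$

**Step 3: Estimating $\theta$.** Consider the system

$$DT_\theta^-\,a_F=u_{ij}(\theta)\quad\text{for every pair }\{i,j\}\text{ and each of its facets }F,$$

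which is affine in $\theta$. Set $a_F=a_F(\theta_0)$. Any solution $\theta\in\Theta$ then has $a_F(\theta)=a_F(\theta_0)$ for all $F$. By Step 3 of Appendix A.2, $T_\theta=AT_{\theta_0}$, so $\theta=\theta_0$. Since $\Theta$ is open, the coefficient matrix has full column rank.

The least-squares solution is therefore a smooth function of $(a_F)$ near $(a_F(\theta_0))$, and it returns $\theta$ at $(a_F(\theta))$. Evaluating it at $(\hat a_F)$ gives an estimator with error $O_p(h^{s-1})$.

If $DJ(\theta_0)$ has rank $q$, then $|J(\theta)-J(\bar\theta)|\ge|\theta-\bar\theta|/C$ near $\theta_0$. Minimize $|\hat J-J(\cdot)|$ over the ball of radius $1/\log M$ around the first estimate. With probability tending to one, this ball contains the true $\theta$ and lies in the region where the inequality holds. The error of the minimizer is then at most $2C|\hat J-J(\theta)|=O_p(h^s)$.

#### Part (ii)

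**Step 1: Two nearby parameters.** Let $\theta_1=\theta_0+\varepsilon\tau$ with $|\tau|=1$. If $DJ(\theta_0)$ has rank $q$, choose any $\tau$ and set $\ell=1$. Otherwise choose $\tau$ in its kernel and set $\ell=2$. In both cases, $J(\theta_1)-J(\theta_0)=O(\varepsilon^\ell)$.

Let $H=T_{\theta_0}\circ T_{\theta_1}^{-1}$. This map is continuous. It is linear on each of the finitely many cones $\mathcal C$ that are images of chambers under $T_{\theta_1}$, with matrix $B_{\mathcal C}=I+O(\varepsilon)$.

The outcome distribution of $(\theta_0,f_0)$ is also generated by $\theta_1$ and the nonsmooth density

$$g(\alpha)=f_0(H(\alpha))\det B_{\mathcal C},\qquad\alpha\in\mathcal C .$$

The determinants on adjacent cones have ratio $J_F(\theta_0)/J_F(\theta_1)$. Hence they all equal a common number $d_0=1+O(\varepsilon)$, up to $O(\varepsilon^\ell)$. Write $g-f_0=R_0+R_1$, where

$$R_1=d_0\,f_0\circ H-f_0,\qquad R_0=(\det B_{\mathcal C}-d_0)\,f_0\circ H .$$

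The function $R_1$ is continuous.

The derivatives of $f_0$ of order $l\le3$ are bounded by $Cf_0(\alpha)(1+|\alpha|)^{-l}$. Also, $f_0(\bar\alpha)/f_0(\alpha)$ is bounded above and below when $|\bar\alpha-\alpha|\le\max\{1,|\alpha|/2\}$. Since $|H(\alpha)-\alpha|\le C\varepsilon|\alpha|$, it follows that $g\ge f_0/C$. It also follows that, on each cone, the derivatives of order at most two satisfy

$$|\partial^lR_1|\le C\varepsilon f_0,\qquad|\partial^lR_0|\le C\varepsilon^\ell f_0 .\tag{A.5}$$

**Step 2: Smoothing.** Let $k_h$ be a smooth symmetric probability density supported in the unit ball, rescaled to radius $h$. Define

$$f_1=f_0+k_h*(R_0+R_1).$$

This function integrates to one and is positive for small $\varepsilon$. Because $R_1$ is continuous, (A.5) makes it Lipschitz with constant $C\varepsilon$. Hence

$$\|f_1-f_0\|_{C^s}\le C\big(\varepsilon h^{1-s}+\varepsilon^\ell h^{-s}\big).\tag{A.6}$$

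Within distance $h$ of the boundaries of the cones, (A.5) gives $|f_1-g|\le C(\varepsilon h+\varepsilon^\ell)f_0$. This region has $f_0$-probability at most $Ch$. Elsewhere, the symmetry of $k_h$ gives $|f_1-g|\le C\varepsilon h^2f_0$. Therefore

$$\int\frac{(f_1-g)^2}{g}\le C\big(\varepsilon^2h^3+\varepsilon^{2\ell}h\big).\tag{A.7}$$

**Step 3: The two-point bound.** For a small $c_0\in(0,1)$, take $\varepsilon=c_0h^s$ if $\ell=1$ and $\varepsilon=c_0h^{s-1}$ if $\ell=2$. In both cases $\varepsilon=c_0r_M$. Since $s\ge2$, the bound (A.6) is at most $Cc_0$, and the bound (A.7) is at most $Cc_0^2/M$. Thus $(\theta_1,f_1)\in\mathcal U_\rho$ for small $c_0$.

The outcome laws of $(\theta_1,f_1)$ and $(\theta_0,f_0)$ are the images of $f_1$ and $g$ under the same bijection $T_{\theta_1}^{-1}$. The $\chi^2$ divergence between their $M$-fold products is therefore at most $e^{Cc_0^2}-1\le1$, and their total variation distance is at most $1/2$. By Le Cam's two-point argument (Tsybakov, 2009, Chapter 2), any estimator errs by at least $\varepsilon/2$ with probability at least $1/4$ under one of the two structures. ∎
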